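\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\p{\partial}

\begin{document}

\begin{center}{\sc Roots of knotted graphs along spheres\\ with any number of points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G$ be a graph in a compact 3-manifold $M$. Matveev~\cite{Ma} proved that
if one compresses $(M,G)$ as long as possible along nontrivial incompressible
spheres meeting $G$ in at most three points, then the resulting \emph{root} is
unique up to trivial components; see also~\cite{HM,Pe}. Hog-Angeloni and
Matveev~\cite{HM} showed that uniqueness is lost if the bound three is simply
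dropped.

We prove a uniqueness theorem with no bound on the number of points. For this
we replace incompressibility by \emph{stability}: the sphere cannot be broken
into spheres with fewer points by surgeries that never raise the number of
points. For at most three points the two notions agree. Our main result,
Theorem~\ref{main}, says that for every pair $(M,G)$ the root is unique provided
that spheres with fewer points are used first. If the order is arbitrary, the
root is still unique for spheres with at most four points. From five points on
it is unique up to one explicit move, which changes a number of parallel
edges. Examples show that this move is needed, and that the theorem is false
for all incompressible spheres. The results extend to colored graphs, without
the admissibility hypothesis of~\cite{Ma}.

The closest results beyond three points are the characteristic splitting of
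Bonahon and Siebenmann~\cite{BS1,BS2}, which concerns four-point spheres, and
Motohashi's prime decomposition of $\theta_n$-curves in $S^3$~\cite{Mo}. The
finiteness argument and the inductive scheme below come from~\cite{Ma,HM}.
Ordering the spheres by complexity is an idea of Petronio~\cite{Pe}. Stability
is a topological counterpart of the entanglements of Carmesin and
Kurkofka~\cite{CK}. The circular structure in Section~\ref{proof} is analogous
to that of crossing minimum cuts in a graph~\cite{DKL}.

\section{Stable spheres and roots}

We work in the PL category. In a \emph{pair} $P=(M,G)$ the manifold may be
disconnected, nonorientable, or have boundary. Surfaces are embedded and in
general position with respect to $G$, and their boundaries miss $G$. The
\emph{weight} of a surface $F$ is $w(F)=\#(F\cap G)$. A set is \emph{clean} if it
misses $G$, and \emph{dirty} otherwise.

\subsection{Surgeries, compressions, and roots}

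Let $F$ be a sphere or a disc. For a clean circle $c\subset F$, let
$\ell_F(c)$ be the least weight of a disc in $F$ bounded by $c$. A
\emph{surgery disc} for $F$ is a disc $D$ with $D\cap F=\p D$. We call $F$
\emph{taut} if $w(D)\ge \ell_F(\p D)$ for every surgery disc, and
\emph{incompressible} if this holds for the clean ones.

If $\p D$ divides a sphere $S$ into discs $D',D''$, then surgery along $D$
produces two \emph{children} $D\cup D'$ and $D\cup D''$. We push them off $S$
when convenient. The disc and the surgery are \emph{light} if
$w(D)\le\ell_S(\p D)$, that is, if neither child is heavier than $S$.

\begin{definition}
A sphere $S$ is \emph{stable} if no finite sequence of light surgeries, applied
to $S$, to its children, and so on, replaces $S$ by spheres which are all
lighter than $S$.
\end{definition}

Equivalently, $S$ belongs to a family of spheres of weight $w(S)$ such that
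every light surgery on a member has a child in the family. Stable spheres are
taut. Clean spheres are stable, and so is a lightest nonseparating sphere. If
all spheres separate, a lightest sphere separating two given vertices is stable.

A \emph{cone} is the cone over $(S^2,X)$ for a finite set $X$. A sphere is
\emph{trivial} if it bounds a cone, and \emph{essential} if it is stable and
nontrivial. To \emph{compress} $P$ along $S$ is to cut along $S$ and attach two
cones. The result is denoted $P_S$, and the two new apexes are its \emph{stars}.
A \emph{trivial pair} is a union of two cones along their boundary spheres.
Compression along a trivial sphere merely adds a trivial pair.

Surgery discs can be kept away from the stars. Hence \emph{a stable sphere
disjoint from $S$ remains stable in $P_S$}. If $S$ is stable, then so are small
spheres around its stars.

\begin{definition}
Let $0\le\nu\le\infty$. A \emph{$\nu$-root} of $P$ is a pair that has no
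essential spheres of weight $\le\nu$ and is obtained from $P$ by successive
compressions along essential spheres of weight $\le\nu$. It is \emph{ordered} if
each compression uses a lightest essential sphere of the current pair.
\end{definition}

A \emph{lens} is a connected pair $Z$ with a boundary sphere divided by an
\emph{equator} into two discs $D_0,D_1$ of the same weight $d>0$. For $k\ge2d$,
attach to the equator a disc $H$ of weight $k-d$, and then attach cones over
$D_0\cup H$ and $H\cup D_1$. Call the result $Z(k)$. Its two apexes are joined
by $k-d$ parallel edges through $H$, and changing $k$ changes only the number of
these edges. If $Z$ is a cone, we write $\Delta(k)$ for $Z(k)$. This is a planar
triangle with edges of multiplicities $d,d,k-d$.

With $\nu$ fixed, we write $Q\approx Q'$ if $Q$ and $Q'$ become homeomorphic
after deleting trivial components whose apexes have valence $\le\nu$. We call
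$Q,Q'$ \emph{similar} if they are related by $\approx$ and by replacements of a
component $Z(k)$ with $Z(l)$, where $k,l\le\nu$ and neither pair has essential
spheres.

\begin{theorem}\label{main}
Let $P$ be any pair and let $0\le\nu\le\infty$.
\begin{enumerate}
\item[(1)] Every sequence of compressions along essential spheres is finite. In
particular, ordered $\nu$-roots exist.
\item[(2)] The ordered $\nu$-root of $P$ is unique up to $\approx$.
\item[(3)] Any two $\nu$-roots of $P$ are similar.
\item[(4)] If $\nu\le4$, the $\nu$-root of $P$ is unique up to $\approx$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{three}, the case $\nu=3$ is \cite[Theorem 3.8]{Ma}. Part (4) fails
for every $\nu\ge5$ (Example~\ref{five}). We prove (1) in Section~\ref{exist}
and the other parts in Section~\ref{proof}.

\subsection{Behavior of spheres under surgeries}

We use the following theorem of Waldhausen \cite[Proposition 3.1 and Corollary
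3.2]{Wa}. If $X$ is a compact planar surface with nonempty boundary, then a
connected two-sided incompressible proper surface in $X\times I$ missing
$X\times0$ is parallel to a subsurface of $X\times1\cup\p X\times I$. It has
two consequences.

\begin{enumerate}
\item[(W1)] An incompressible proper surface in a cone is parallel into the
boundary through a region missing the apex. An incompressible sphere in a cone
is trivial, and if it is taut, it is no heavier than the boundary of the cone.
\item[(W2)] Let $H\times I$ be a product pair, with $H$ a dirty disc. An
incompressible surface in it bounded by essential circles of $\p H\times I$ is
a horizontal disc or a clean annulus parallel into $\p H\times I$.
\end{enumerate}

In particular, trivial pairs have no essential spheres.

\begin{lemma}\label{taut}
Let $F$ be a taut sphere or disc.
\begin{enumerate}
\item[(1)] Every disc $E$ with $\p E\subset F$ and $E\cap\p F=\emptyset$
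satisfies $w(E)\ge\ell_F(\p E)$.
\item[(2)] If a sphere $Y$ meets $F$ and misses $\p F$, then some disc in $F$ is
a light surgery disc for $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Discs with a common boundary induce the same framing on it, so we may assume
that $E$ is transverse to $F$. Take a counterexample with the fewest circles in
${\rm Int}\,E\cap F$. Since $F$ is taut, there is such a circle $c$. By the
choice of $E$, every such circle bounds a subdisc of $E$ of weight at least
$\ell_F$ of that circle. So $\ell_F(c)<\ell_F(\p E)$, and the disc of weight
$\ell_F(c)$ in $F$ bounded by $c$ does not contain $\p E$. Take an innermost disc
in it, and substitute it for the subdisc of $E$ with the same boundary. The
weight does not grow and the number of circles drops, a contradiction.

(2) Among the discs in $F$ or $Y$ bounded by circles of $F\cap Y$, take a
lightest one which is innermost. If it lies in $Y$, its boundary bounds a disc
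in $F$ which is no heavier, since $F$ is taut. So some lightest disc is an
innermost disc of $F$, and it is light for $Y$.
\end{proof}

Call a disc \emph{minimal} if no disc with the same boundary is lighter. Minimal
discs are taut. By Lemma~\ref{taut}(1), the lighter disc bounded by a circle on
a taut sphere is minimal, and so is every light disc for that sphere.

An \emph{exchange} replaces a minimal disc in a sphere $S$ by a minimal surgery
disc with the same boundary. If $S$ is taut, any child of weight $w(S)$ under a
light surgery arises by an exchange. Directly from the definition we have:
\begin{enumerate}
\item[(E)] An exchange of discs of weight less than $w(S)/2$ takes a stable
sphere $S$ to a stable sphere.
\end{enumerate}

\begin{lemma}\label{three}
A sphere of weight at most $3$ is stable if and only if it is incompressible.
\end{lemma}

\begin{proof}
On such a sphere $S$ we have $\ell_S\le1$, so incompressible means taut. Let $S$
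be taut, and let $S'$ be obtained from it by an exchange. A circle $c\subset S'$
with $\ell_{S'}(c)=1$ encircles one point of $G$. Hence it is isotopic in
$M\setminus G$ to a circle on $S$ with $\ell_S=1$. By Lemma~\ref{taut}(1) it
bounds no clean disc. So $S'$ is taut as well, and the taut spheres of weight
$w(S)$ form a family as required for stability.
\end{proof}

\section{Existence of a root}\label{exist}

We adapt \cite[Section 4]{Ma}. Recall the Kneser--Milnor theorem \cite{Kn,Mi}
for the exterior of $G$. The number of successive compressions along nontrivial
clean spheres is at most some $C_0=C_0(P)$, and the final pair is unique up to
clean copies of $S^3$. (The uniqueness is also the case $n=0$ of
Section~\ref{proof}, which needs only the bound.)

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Suppose that $S_1,S_2,\dots$ is an infinite sequence of compressions along
nontrivial incompressible spheres. Regard them as disjoint spheres in $P$. A
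clean ball contains no dirty sphere, so the clean compressions remain nontrivial
if the dirty ones are omitted. Thus only finitely many $S_i$ are clean.
Starting later in the sequence, we may assume that all are dirty. By an
innermost circle argument they are incompressible in $P$.

Fix $r$. No component of $P$ cut along $S_1,\dots,S_r$ is a cone or a product,
since otherwise one of the compressions would be trivial. A nontrivial clean
sphere can be surgered off the $S_i$, keeping a nontrivial child each time.
Hence there is a system $\Sigma$ of at most $C_0$ clean spheres, disjoint from
$S_1,\dots,S_r$, such that the graph complement in $P_\Sigma$ is irreducible. Up
to copies of $S^3$, the pair $P_\Sigma$ does not depend on $r$. Fix a
triangulation of it with the graph in the 1-skeleton.

Every cone or product cut out of $P_\Sigma$ by $S_1,\dots,S_r$ contains one of
the at most $2C_0$ stars of $\Sigma$. Consider the $S_i$ which bound a ball with
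an unknotted arc. They form a forest under inclusion, in which each leaf and
each vertex with one successor accounts for a star. So there are at most $4C_0$
of them.

The other $S_i$ can be normalized by an isotopy of the pair. Indeed, the only
normalization move in question is a shift across an edge of the graph. If it
were needed, a neighborhood of the shifting disc would give a clean surgery disc
cutting off exactly two points. By incompressibility and irreducibility, the
sphere would then bound a ball with an unknotted arc.

By Kneser's count, all but a bounded number of the components between the normal
spheres are products. Each of these contains a star. So $r$ is bounded, a
contradiction.
\end{proof}

\section{Solid regions}\label{solid}

We say that a connected pair satisfies $(I_m)$ if its clean spheres bound clean
balls and all its spheres of weight $\le m$ separate. This condition is
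inherited by the components obtained by compression along a dirty sphere. It
holds if there are no essential spheres of weight $\le m$. In
Lemmas~\ref{lam} and~\ref{key} and Corollary~\ref{sides} we assume $(I_m)$.

A \emph{region} $N$ is a side of a separating sphere. We denote that sphere by
$\p N$, call its weight the weight of $N$, and write $\widehat N$ for $N$ with a
cone attached. If $N$ has weight $\le m$, a light disc inside $N$ cuts it into
two regions, because the children separate.

\begin{definition}
A region $N$ of weight $\le m$ is \emph{solid} if no finite sequence of cuts along
light discs divides it into regions which are all lighter than $N$.
\end{definition}

For disjoint connected sets $S,U$, let $\lambda(S,U)$ be the least weight of a
sphere separating them. If $S$ is a separating sphere and $U$ is a parallel copy
of it, then $\lambda(S,U)=w(S)$.

\begin{lemma}\label{lam}
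Let $S,U$ be disjoint spheres with $\lambda(S,U)\le m$, and let $D$ be a minimal
surgery disc for $S$ missing $U$. Then $\lambda(S\cup D,U)=\lambda(S,U)$.
Consequently, exchanges on $S$ away from $U$ preserve $\lambda(S,U)$.
\end{lemma}

\begin{proof}
Take a lightest sphere separating $S$ from $U$. By Lemma~\ref{taut}(2), light
surgeries along subdiscs of $D$ move it off $D$. At each step both children
separate the manifold, so one of them separates $S$ from $U$. This proves the
equality. For an exchange, apply it to both the old and the new sphere.
\end{proof}

The same proof works inside a region $N$, with $U=\p N$ and discs that are
minimal in $N$.

\begin{lemma}\label{key}
Let $N$ be a region of weight $k\le m$, and let $S\subset{\rm Int}\,N$ be a
sphere with $\lambda(S,\p N)=k$. Then $N$ is solid in each of the following
cases:
\begin{enumerate}
\item[(a)] $S$ is stable;
\item[(b)] $S$ bounds a solid region $K\subset N$ of weight $k$.
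\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k>0$, and we work inside $N$. It suffices to show that for every
light disc $E$ of $N$, one of the two pieces has weight $k$ and again satisfies
the hypothesis.

Suppose that $E$ is minimal. We shall move $S$ off $E$ by exchanges, in such a
way that (a), respectively (b), still holds at the end. By Lemma~\ref{lam} the
piece containing the new $S$ is then as required. This also shows that every
light disc is minimal. Otherwise a minimal disc with the same boundary would cut
$N$ into two lighter pieces.

In case (a), apply Lemma~\ref{taut}(2) repeatedly, keeping a stable child.

In case (b), the sphere $S$ is taut in $N$: on the inside because $K$ is solid,
and on the outside because $\lambda(S,\p N)=k$. For a circle $c$ of $S\cap E$,
let $E_c$ be the subdisc of $E$ that it bounds. Lemma~\ref{taut}(1), applied to
$S$ and to $E$, gives $w(E_c)=\ell_S(c)$. Circles with $\ell_S(c)=0$ can be
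removed by an isotopy, so assume that there are none. We show how to decrease
the number of the remaining circles.

Take a component $A$ of $E\cap K$ which is innermost in $E$. It has an outer
boundary circle $c_0$ and inner boundary circles $c_1,\dots,c_r$, and the discs
$E_i=E_{c_i}$, $i\ge1$, lie outside $K$. Let $D_i\subset S$ be the disc bounded
by $c_i$ that does not contain $c_0$. Any two of the $D_i$ are nested or
disjoint.

\emph{Case 1: $w(D_i)>w(E_i)$ for some $i$.} Then $c_0$ lies in the lighter disc
bounded by $c_i$ on $S$. Let $D_0$ be the subdisc of that disc bounded by $c_0$.
We have
\[
\ell_S(c_0)\le w(D_0)\le\ell_S(c_i)=w(E_i)\le w(E_{c_0})=\ell_S(c_0).
\]
So equality holds throughout, $r=1$, and $A$ is a clean annulus. Capping $A$ with
a copy of $D_0$ gives a light disc in $K$. One of the two pieces has weight
$2\ell_S(c_1)<k$, so the other is solid. Its boundary arises by an exchange, and
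is isotopic to $S$ with the annulus between $c_0$ and $c_1$ replaced by $A$. This
sphere meets $E$ in fewer circles.

\emph{Case 2: $w(D_i)=w(E_i)$ for all $i\ge1$.} Cap $A$ with disjoint copies of
the $D_i$, pushed into $K$. We get a light disc in $K$ bounded by $c_0$. One of
its pieces, $\widetilde K$, is solid of weight $k$. Let $K^\circ$ be the
corresponding side of $A$ in $K$. Call $i\ge1$ \emph{inner} if $K^\circ$ meets
$S$ near $c_i$ inside $D_i$, and \emph{outer} otherwise.

Abstractly, $\widetilde K$ is $K^\circ$ with a 2-handle attached along $c_i$ for
each outer $i$. That handle is a product pair $D_i\times I$. Since
$w(D_i)=w(E_i)$, we can realize it in $N$ as a thickening of $E_i$. This gives a
region $K'\cong\widetilde K$, which we push off $E_{c_0}$. Then $\p K'$ meets $E$
in fewer circles than $S$ does.

It remains to obtain $\p K'$ from $S$ by exchanges. First replace each maximal
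$D_i$ by a copy of $E_i$. Next replace by $E_{c_0}$ the disc bounded by $c_0$ on
the side away from $K^\circ$. Finally, for each inner $i$, replace
$E_i\subset E_{c_0}$ by the disc obtained from $D_i$ by substituting copies of
$E_j$ for the maximal discs $D_j\subsetneq D_i$. Every disc used here has
boundary some $c_i$ and weight $\ell_S(c_i)$, so it is minimal.
\end{proof}

\begin{corollary}\label{sides}
A sphere of weight $\le m$ is stable if and only if both its sides are solid.
\end{corollary}

\begin{proof}
The sides of a stable sphere are clearly solid. Conversely, let both sides of
$S$ be solid. Then $S$ is taut, and a light disc cuts off from one side a solid
region of weight $w(S)$. Its boundary $S'$ arises by an exchange. Let $U$ be a
parallel copy of $S$ on the other side. Then $\lambda(S',U)=w(S)$ by
Lemma~\ref{lam}, so the second side of $S'$ is solid by Lemma~\ref{key}(b). Thus
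the spheres of weight $w(S)$ with two solid sides form a family as required for
stability.
\end{proof}

\begin{remark}
For a prime nonsplit link in $S^3$, this says that an incompressible four-point
sphere is stable exactly when neither side is an iterated sum of rational
tangles.
\end{remark}

\begin{lemma}\label{gap}
Suppose that $P$ has no essential spheres lighter than $n$.
\begin{enumerate}
\item[(1)] If $S,T$ are disjoint stable spheres of weights $\ge n$ in one
component, then $\lambda(S,T)\ge n$.
\item[(2)] If $S$ is essential, then $P_S$ has no essential spheres lighter than
$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $P$ is connected. It satisfies $(I_m)$ for all $m<n$.

(1) Suppose that a lightest sphere separating $S$ from $T$ has weight less than
$n$. It is stable by Lemma~\ref{key}(a) and Corollary~\ref{sides}. It is
nontrivial by (W1), since each side contains a heavier taut sphere. This is a
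contradiction.

(2) Let $T$ be a lightest essential sphere of $P_S$, and suppose that its weight
is $m<n$. Regard $T$ as a sphere in $P$. Its side not containing $S$ is also a
side of $T$ in $P_S$, so it is solid and is not a cone. Apply (1) in $P_S$, with
$m$ in place of $n$, to $T$ and a small sphere around a star. This gives
$\lambda(T,S)=m$. So the side containing $S$ is solid by Lemma~\ref{key}(a), and
it is not a cone by (W1). Thus $T$ is essential in $P$, a contradiction.
\end{proof}

\section{Uniqueness of roots}

\subsection{Lenses}

Let $Z$ be a lens with discs of weight $d$. Call $Z(k)$ \emph{good} if it
satisfies $(I_{2d})$ and the boundaries of its two cones are stable. Then $D_0$
and $D_1$ are minimal.

A \emph{level sphere} is a sphere $H\cup E$, where $E\subset Z$ is a disc of
weight $d$ bounded by the equator. It arises from the boundary of either cone by
an exchange. In a good pair it is therefore stable: by (E) if $k>2d$, and by
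Lemmas~\ref{lam}, \ref{key}(a) and Corollary~\ref{sides} if $k=2d$. Compression
along it gives good pairs $Z_1(k)$ and $Z_2(k)$, where $E$ cuts $Z$ into $Z_1$
and $Z_2$.

\begin{lemma}\label{lens}
Let $Z(k)$ be good.
\begin{enumerate}
\item[(1)] If $K\subset{\rm Int}\,Z$ is a solid region with
$\lambda(\p K,\p Z)=w(\p K)$, then $\p K$ is stable in $Z(k)$. In particular, if
$Z$ is solid, one stable compression turns $Z(k)$ into
$\widehat Z\sqcup\Delta(k)$.
\item[(2)] If $Z(l)$ is also good and $k,l\le\nu$, then some $\nu$-root of $Z(k)$
is similar to some $\nu$-root of $Z(l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $U=D_0\cup H$. Since $U\cup D_1\supset\p Z$, Lemma~\ref{lam} gives
$\lambda(U,\p K)=w(\p K)$. So the other side of $\p K$ is solid by
Lemma~\ref{key}(a), and Corollary~\ref{sides} applies.

(2) We claim that if $Z(k)$ has an essential sphere, then either it has an
essential level sphere, or there is a region $K$ as in (1) which is not a cone.

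Let $T$ be a lightest essential sphere. After removing small cones around the
apexes, $Z(k)$ consists of $Z$ and a product $H\times I$ attached along a
neighborhood of the equator. By $(I_{2d})$ and (W2), we may assume that $T$ meets
$H\times I$ in $j\ge0$ horizontal discs. Each has weight $k-d$, and its boundary
bounds a minimal disc of weight $d$.

Suppose that $j\ge1$ and $k>2d$. As $T$ is taut, the complement of a horizontal
disc in $T$ has weight $d$. Hence $j=1$ and $T$ is a level sphere. The same
conclusion holds if $j=1$ and $w(T)=k=2d$.

In the remaining cases either $j=0$ or $k=2d$. Exchange the horizontal discs,
one after another, for copies of $D_0$ pushed into $Z$. This gives a sphere
$T_1\subset Z$. There are two possibilities.

If $j=0$ or $w(T)>2d$, then $T_1$ is stable by (E), and it is either essential or
heavier than $2d$. Take a lightest sphere separating $T_1$ from $\p Z$, and let
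$K$ be its side containing $T_1$. Then $K$ is solid by Lemma~\ref{key}(a), and it
is not a cone by (W1).

Otherwise $j=2$ and $w(T)=k=2d$. The side of $T$ containing the part of
$H\times I$ between the two discs is solid and is not a cone. The sphere $T_1$
bounds a homeomorphic region $K\subset Z$. Let $U'$ be a small sphere around the
apex of the cone over $H\cup D_1$. Lemmas~\ref{gap}(1) and~\ref{lam} give
$\lambda(T_1,U')=\lambda(T,U')=2d$, and hence $\lambda(T_1,\p Z)=2d$. This
proves the claim.

Now let $k\ne l$. Both a level sphere and the sphere $\p K$ are stable in $Z(k)$
and in $Z(l)$, and they have weight $\le\nu$. One of $k,l$ exceeds $2$. In that
pair the outer side of $\p K$ contains two vertices of valence other than two,
so $\p K$ is essential there. Therefore, as long as one of the two pairs has an
essential sphere, we can compress both along corresponding stable spheres, at
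least one of which is essential. The results consist of identical components and
of corresponding good pairs $Z_i(k)$, $Z_i(l)$.

Repeat this for the corresponding pairs. By Theorem~\ref{main}(1) the process
stops, and then none of the $Z_i(k)$, $Z_i(l)$ has an essential sphere. Finish by
taking the same roots of the identical components.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(2)--(4)}\label{proof}

By part (1) we may use induction, assuming the statements for every $P_S$ with
$S$ essential. Let $n\le\nu$ be the least weight of an essential sphere in $P$.
Call a weight \emph{allowed} if it equals $n$ in the proof of (2), or is at most
$\nu$ in the proofs of (3) and (4).

For an essential sphere $S$ of allowed weight, let $R(S)$ be the class of the
root of $P_S$ in the sense of the statement being proved. We must show that $R$
is constant.

We can compute $R(S)$ after any further compressions along stable spheres of
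allowed weight. Indeed, such a compression either adds a trivial pair or is a
legitimate step towards a root; for (2) this uses Lemma~\ref{gap}(2). In
particular, $R(S)=R(S')$ if $S$ and $S'$ are disjoint.

Suppose that $R$ is not constant. Choose $F,F'$ with $R(F)\ne R(F')$ and
$w(F')=n$ so that the number of circles in $F\cap F'$ is least. Put $k=w(F)$. We
work in the component containing $F\cup F'$.

\medskip
{\sc Step 1. Preliminary reductions.}
If $n=0$, surger $F'$ along a light disc in $F$. One child is essential, is
disjoint from $F'$, and meets $F$ in fewer circles. This is a contradiction, so
$n>0$.

Suppose that there is a nonseparating sphere $Y$ of weight $n$. All such spheres
are essential. By Lemma~\ref{taut}(2), we can surger $Y$ off any given essential
sphere, keeping a nonseparating child each time. Hence $R$ is constantly equal to
$R(Y)$, a contradiction. So $(I_n)$ holds.

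By Lemma~\ref{taut}(1), $\ell_F$ and $\ell_{F'}$ agree on the circles of
$F\cap F'$. Let $d$ be their least value. A circle with value $0$ could be
removed by an isotopy, so $0<2d\le n\le k$. Call a circle \emph{short} if its
value is $d$. In a disc of weight $d$ bounded by a short circle on $F$ or $F'$,
all circles of intersection are short and parallel. They cut the disc into clean
annuli and one innermost disc, which we call a \emph{gate}.

\medskip
{\sc Step 2. The circular structure.}
Consider the union of all discs of weight $d$ in $F$ and $F'$ bounded by short
circles. Let $\Gamma$ be one of its components, and $W$ a regular neighborhood of
$\Gamma$. Then $W$ is a clean circle bundle over a connected surface $\Omega$,
with one 2-handle of weight $d$ for each gate. The handles are attached over
disjoint intervals of $\p\Omega$, which we also call gates.

A simple arc in $\Omega$ ending at a gate determines a \emph{vertical} disc of
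weight $d$. This disc is minimal, since its boundary is isotopic to a short
circle in the complement of $G$. A proper arc with both ends at gates determines
a vertical sphere of weight $2d$.

All these spheres separate by $(I_n)$, so all these arcs separate $\Omega$. Hence
$\Omega$ is a disc with holes, and all gates lie on its outer boundary. Each hole
gives a torus or Klein bottle in $\p W$, and each interval between consecutive
gates gives a sphere in $\p W$. Each of these boundary components is cut off from
the others by a vertical sphere. So it bounds its own component of the complement
of $W$.

To each of these components we assign a lens $Z_i$, called an \emph{item}. For an
interval, it is the component itself. For a hole, it is the component with a
2-handle of weight $d$ attached along a fiber. In both cases the equator is a
fiber.

Any point $p\in\Omega$ can be joined to the gates by a fan of arcs cutting
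$\Omega$ into sectors, each containing exactly one hole or one interval. The fan
may be chosen to include any given arcs from $p$ to gates that are disjoint apart
from $p$. The region over a sector is a copy of the corresponding item.

\medskip
{\sc Step 3. A sphere of weight $2d$.}
Suppose that $w(F')=2d$. Then $F'\subset\Gamma$ is vertical. Choose a fan at a
point of its arc, including the two halves of that arc. It cuts each side of $F'$
into items along light discs. Both sides are solid, so each contains a solid
item. Let $Z_a,Z_b$ be any solid items on opposite sides.

On the side containing $Z_a$, remove the other items one at a time, from either
end of the fan. This gives a nested sequence of spheres from $F'$ to $\p Z_a$, in
which consecutive spheres differ by an exchange. By Lemmas~\ref{lam}
and~\ref{key}, both sides of each sphere are solid, so all these spheres are
stable. Do the same for $Z_b$ and compress along all the spheres. We find that
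$R(F')$ is the root of
\begin{equation}\label{bal}
\widehat Z_a\sqcup\widehat Z_b\sqcup\bigsqcup_{i\ne a,b}Z_i(n).
\end{equation}
The same applies to $F$ if $k=2d$.

\medskip
{\sc Step 4. A heavier sphere.}
Suppose that $k>2d$. Let $D$ be a gate of $\Gamma$ lying in $F'$. Exchange the
disc of weight $d$ in $F$ bounded by $\p D$ for $D$. By (E) the new sphere is
stable. It can be pushed off $F$, and it meets $F'$ in fewer circles, so it is
trivial. The cone $C$ that it bounds lies on the side away from $F$, by (W1).
Choose $D$ so that $C$ is minimal under inclusion.

We claim that ${\rm Int}\,C$ misses $\Gamma$. Otherwise $C$ contains a proper
gate or annulus $\Pi\subset F'$. By (W1), $\Pi$ is parallel to a subsurface of
$\p C$, and this subsurface either misses $D$ or contains it. In the first case
an isotopy of $F$ reduces $F\cap F'$. In the second case $\Pi$ is dirty, so it is
a gate, and its cone is smaller than $C$. Both are impossible.

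So after shrinking $C$ slightly, we have $C\subset Z_a$ for an item $Z_a$ given
by an interval, and $C\cap\p Z_a$ is one of the two discs of this lens. Let $H$
be the rest of $\p C$. Then $F$ is isotopic to $H\cup E$, where $E$ is a vertical
disc with $\p E=\p H$.

Extend the arc of $E$ to a fan whose discs $E_0,\dots,E_s$ cut the complement of
$Z_a$ into the other items. Here $E_0$ and $E_s$ are the two discs of $Z_a$. Each
sphere $H\cup E_j$ arises from $\p C$ by an exchange, so it is stable by (E). One
of them is $F$. Push them apart and compress along all of them. We find that
$R(F)$ is the root of
\begin{equation}\label{unbal}
Z_a^\circ\sqcup\bigsqcup_{i\ne a}Z_i(k),
\end{equation}
where $Z_a^\circ$ is $Z_a\setminus C$ with a cone attached.

Identify the two discs of $Z_a$ by any homeomorphism of pairs fixing the
equator. This glues the cone $C$ to the whole boundary of $Z_a\setminus C$, so the
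result is $Z_a^\circ$. Thus $Z_a^\circ$ depends only on the lens $Z_a$, and not on
$C$. Also, compressing $\widehat Z_a$ along the stable sphere $H\cup E_s$ gives
$Z_a^\circ\sqcup\Delta(k)$.

If $n>2d$, this step applies equally to $F'$ and gives a cone $C'$ in some item.

\medskip
{\sc Step 5. Comparison.}
All the pairs $Z_i(k)$, $Z_i(n)$ in (\ref{bal}) and (\ref{unbal}) are good, since
their apexes are stars of stable spheres and $(I_n)$ is inherited.

\emph{Case 1: $k=n=2d$.} Let $J$ be the set of indices of solid items. Apply
Lemma~\ref{lens}(1) in (\ref{bal}) to each solid item other than $Z_a,Z_b$. For
both $F$ and $F'$ we get
\[
\bigsqcup_{i\in J}\widehat Z_i\ \sqcup\ \bigsqcup_{i\notin J}Z_i(n)
\]
together with $\#J-2$ copies of $\Delta(n)$. So $R(F)=R(F')$.

\emph{Case 2: $k\ge n>2d$.} The cones $C$ and $C'$ lie in the same item $Z_a$.
Otherwise the sphere $\p Z_a$ of weight $2d<n$ would separate the stable spheres
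$\p C$ and $\p C'$, contrary to Lemma~\ref{gap}(1). So $R(F)$ and $R(F')$ are
given by (\ref{unbal}) with the same $a$ and with weights $k$ and $n$. If $k=n$,
they are equal.

\emph{Case 3: $k>n=2d$.} Let $Z_a$ be the item containing $C$. A sphere
separating $\p C$ from $\p Z_a$ also separates it from $F'$. So $Z_a$ is solid by
Lemmas~\ref{gap}(1) and~\ref{key}(a), and we may use it in (\ref{bal}). Compress
$\widehat Z_a$ in (\ref{bal}) as in Step 4, and compress $Z_b(k)$ in
(\ref{unbal}) by Lemma~\ref{lens}(1). Then $R(F)$ and $R(F')$ are the roots of
\[
Z_a^\circ\sqcup\Delta(k)\sqcup\widehat Z_b\sqcup\bigsqcup_{i\ne a,b}Z_i(l)
\]
for $l=k$ and $l=n$, respectively.

In the proof of (2) we have $k=n$, so Cases 1 and 2 give a contradiction. If
$k>n$, the two pairs obtained differ only in that some components $Z_i(k)$ are
replaced by $Z_i(n)$. Their roots are similar by Lemma~\ref{lens}(2), which
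proves (3).

Finally, if $n<k\le4$, then $d=1$. The equator of $Z_i$ bounds no clean disc, so
$\p Z_i$ is stable in $Z_i(k)$ and $Z_i(n)$ by Lemma~\ref{three}. Compression
along it gives $\widehat Z_i$ together with $\Delta(k)$ or $\Delta(n)$, and these
are trivial pairs for $d=1$. This proves (4). \qed

\medskip
Matveev's \emph{efficient root} \cite[Section 5]{Ma} is unique up to
homeomorphism, with no components discarded, and it has no essential spheres of
weight $\le3$. The next corollary extends this exact uniqueness to all weights.

\begin{corollary}
If $P$ has no essential spheres of weight $\le2$, then its ordered $\nu$-root is
unique up to homeomorphism. In particular, the ordered $\nu$-root of the
efficient root of any pair is unique up to homeomorphism.
\end{corollary}

\begin{proof}
We may assume that $P$ is connected and has a lightest essential sphere of weight
$n\le\nu$. By Lemma~\ref{gap}(2), all stars have valence at least $3$. Suppose
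that a compression creates a trivial component. Its stars are apexes. Both
apexes are stars of this compression, since otherwise the sphere was trivial. So
the component that was compressed had no vertices, and it was $P$ itself.

Thus an ordered root either has no trivial components or is the trivial pair with
$n$ edges. Now apply Theorem~\ref{main}(2).
\end{proof}

\section{Examples}

\begin{example}[The order matters for five points]\label{five}
Let $G\subset S^2\subset S^3$ have vertices $s,t,v,a,b$, a double edge $st$, a
triple edge $sv$, and single edges $ta,tb,va,vb,ab$. Let $Z$ be the lens around
the edge $ab$, with one disc facing $t$ and the other facing $v$.

The sphere around $\{t,a,b\}$ has weight $4$, and there are four edge-disjoint
paths from $t$ to $s$. So it is a lightest sphere separating $t$ from $s$, and it
is essential. Similarly, the sphere of weight $5$ around $\{v,a,b\}$ is a lightest
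sphere separating $v$ from $s$, and it is essential. The two compressions give
\[
Z(4)\sqcup\Delta(5)\qquad\text{and}\qquad Z(5)\sqcup\Delta(5).
\]

These pairs have no essential spheres. Indeed, for a connected planar graph, an
incompressible sphere can be isotoped to meet the plane in one circle, and the
part of the graph on each side is connected. A side with at most one vertex is
then a cone. If there are two vertices on each side, then on one side they are
joined by a single edge, and a disc crossing that edge once shows that the sphere
is not taut. So for every $\nu\ge5$ we have two $\nu$-roots which are not related
by $\approx$.
\end{example}

\begin{example}[Incompressibility or tautness is not enough]
The pretzel link $(2,2,3,3)$ is prime and nonsplit. It has two four-point spheres
that divide its twist regions as $(2,2\mid3,3)$ and $(2,3\mid3,2)$. Both are
incompressible, and hence taut by parity. After either compression no nontrivial
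incompressible sphere of weight $\le4$ remains. These are standard facts about
Montesinos tangles, see~\cite{BS2}.

The first result contains a circle with no vertex, and the second does not. Each
component has just one vertex, so no move $Z(k)\to Z(l)$ relates them. Hence
Theorem~\ref{main} fails, even for ordered $4$-roots, if ``stable'' is replaced by
``taut'' or ``incompressible''.
\end{example}

\section{Colored knotted graphs and orbifolds}

Let the edges of $G$ be colored, and regard a point where the color changes as a
vertex. Assign to the colors that occur positive real numbers which are linearly
independent over $\mathbb Q$. Let $w(F)$ be the sum of these numbers over the
points of $F\cap G$. All definitions carry over, with homeomorphisms preserving
colors and with valence replaced by the weight of a small sphere around the
vertex. Stability may depend on the chosen numbers.

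\begin{theorem}
For every colored pair and every real $\nu\ge0$ or $\nu=\infty$, the ordered
$\nu$-root exists and is unique up to $\approx$, and any two $\nu$-roots are
similar.
\end{theorem}

\begin{proof}
The proofs of Theorem~\ref{main}(1)--(3) use three properties of the weight. It
is additive and positive on dirty surfaces. It takes finitely many values below
any bound. Two discs of equal weight are homeomorphic as pairs, relative to the
boundary. The first two properties are clear, and the third follows from linear
independence.

Two places need comment. In (W1), a taut sphere around a small arc of weight $q$
in a cone $C$ has $q\le w(\p C)-q$, so it is again no heavier than $\p C$. In
Lemma~\ref{lens}(2), an apex of $Z(k)$ fails to be a vertex only if $k=2d$. So
the apexes are vertices in at least one of $Z(k)$ and $Z(l)$, which is what the
proof needs.
\end{proof}

The theorem applies to any compact locally orientable 3-orbifold, viewed as a
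pair whose edges are colored by their orders. Unlike \cite[Section 6]{Ma}, it
does not exclude spheres with two points of different colors, and the spheres may
have any number of cone points. The components of the root are colored pairs.
They are orbifolds if all the spheres used are spherical 2-orbifolds.

\begin{thebibliography}{99}

\bibitem{BS1} F. Bonahon, L. Siebenmann, \emph{The characteristic toric splitting
of irreducible compact 3-orbifolds}, Math. Ann. 278 (1987), 441--479.

\bibitem{BS2} F. Bonahon, L. Siebenmann, \emph{New geometric splittings of
classical knots and the classification and symmetries of arborescent knots},
manuscript, 1979--2010.

\bibitem{CK} J. Carmesin, J. Kurkofka, \emph{Entanglements}, J. Combin. Theory
Ser. B 164 (2024), 17--28.

\bibitem{DKL} E. Dinits, A. Karzanov, M. Lomonosov, \emph{On the structure of a
family of minimal weighted cuts in a graph}, in: Studies in Discrete
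Optimization, Nauka, Moscow, 1976, 290--306.

\bibitem{HM} C. Hog-Angeloni, S. Matveev, \emph{Roots in 3-manifold topology},
Geom. Topol. Monogr. 14 (2008), 295--319.

\bibitem{Kn} H. Kneser, \emph{Geschlossene Fl\"achen in dreidimensionalen
Mannigfaltigkeiten}, Jahresber. Deutsch. Math.-Verein. 38 (1929), 248--260.

\bibitem{Ma} S. Matveev, \emph{Roots of knotted graphs and orbifolds},
arXiv:math/0504415.

\bibitem{Mi} J. Milnor, \emph{A unique decomposition theorem for 3-manifolds},
Amer. J. Math. 84 (1962), 1--7.

\bibitem{Mo} T. Motohashi, \emph{A prime decomposition theorem for
$\theta_n$-curves in $S^3$}, Topology Appl. 83 (1998), 203--211.

\bibitem{Pe} C. Petronio, \emph{Spherical splitting of 3-orbifolds}, Math. Proc.
Cambridge Philos. Soc. 142 (2007), 269--287.

\bibitem{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are
sufficiently large}, Ann. of Math. 87 (1968), 56--88.

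\end{thebibliography}

\end{document}
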